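\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Transversal tuples of spinors]{A classification of transversal tuples of spinors of a ten dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
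Using free resolutions and invariant theory we classify, for every $k\geq 5$, the orbits of $\Spin(10,\C)\times\GL(k,\C)$ on the $k$-tuples of spinors that meet the cone of pure spinors in the expected dimension. They correspond to the Gorenstein ideals of height five and degree other than $7$ that are generated by quadrics with linear syzygies. This structure theorem extends Mukai's description of curves of genus $7$ to schemes of any dimension with arbitrary singularities. Five-tuples correspond to the cubic threefolds outside Ottaviani's hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Many classifications of spinors and tensors rest on Vinberg's theory of $\theta$-groups (\cite{vinberg}). Let $\Delta_+$ be a half spin module of $\Spin(10,\C)$. For $k=1,2,3$ the space $\Delta_+\otimes\C^k$ of $k$-tuples of spinors comes from a $\mathbb{Z}$-grading of $E_6$, $E_7$, $E_8$, and has finitely many orbits under $\Spin(10,\C)\times \GL(k,\C)$. For $k=4$ it comes from a $\mathbb{Z}/4\mathbb{Z}$-grading of $E_8$, and the orbits were listed by de Graaf, Elashvili and Jibladze (\cite{gej}). For $k=5,6,7$ the tuples depend on $10$, $15$, $18$ moduli, and there is no $\theta$-group to work with.

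In this paper we treat all $k\geq 5$ at once by means of commutative algebra. The cone of pure spinors in $\Delta_+$ has codimension five and is defined by ten quadrics. We view a $k$-tuple as a linear map $a:\C^k\to\Delta_+$. The pullbacks of the ten quadrics generate an ideal $I_a$ of $R=\C[x_1,\ldots,x_k]$. We call $a$ {\em transversal} if $I_a$ has height five. For $k\geq 5$ these tuples form a dense open set.

\begin{theorem}\label{thm:main}
For a homogeneous ideal $I\subset R$ the following are equivalent.
\begin{enumerate}
\item[(a)] $I=I_a$ for a transversal $k$-tuple $a$.
\item[(b)] The minimal free resolution of $R/I$ has the form
\begin{equation}\label{eq:betti}
0\to R(-8)\to R(-6)^{10}\to R(-5)^{16}\to R(-3)^{16}\to R(-2)^{10}\to R.
\end{equation}
\item[(c)] $R/I$ is Gorenstein of codimension five and degree different from $7$, the ideal $I$ is generated by quadrics, and their syzygies are generated by linear ones.
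\end{enumerate}
The tuple $a$ is unique up to a unique element of $\Gamma=\C^*\cdot\Spin(10,\C)\subset\GL(\Delta_+)$. So $a\mapsto I_a$ gives a bijection from the orbits of $\Spin(10,\C)\times\GL(k,\C)$ on transversal tuples to the $\GL(k,\C)$-orbits of these ideals.
\end{theorem}

The theorems of Hilbert--Burch and Buchsbaum--Eisenbud (\cite{be}) recognize the linear sections of $\PP^1\times\PP^2$ and of $\mathrm{Gr}(2,5)$ from their Betti numbers. Theorem \ref{thm:main} does the same for the next variety of this series, the spinor tenfold. It was known for several classes of smooth or general objects. Mukai (\cite{mukai}) showed that a smooth canonical curve of genus 7 and Clifford index 3 is a linear section; by \cite{schreyer} these are the smooth canonical curves satisfying (b). For prime K3 surfaces and Fano varieties we refer to \cite{bkm}. Ranestad and Schreyer (\cite[Theorem 0.10]{rs}) proved (a) for a {\em general} Artinian Gorenstein algebra with Hilbert function $(1,5,5,1)$; their paper is the closest to ours. Petrakiev (\cite{petrakiev}) treated general self-associated sets of twelve points, and Swinarski (\cite{swinarski}) realized several singular curves as sections by computer. Here we assume neither generality, nor smoothness, nor reducedness, and the proof uses none of these existence results.

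The theorem has applications to the Fano manifolds studied in \cite{kuznetsov,liumanivel}. We identify all smooth codimension five sections of the spinor tenfold with an explicit set of cubic threefolds, and we list those with infinitely many automorphisms. We also show that a transversal tuple is determined by its quadratic line complex, which addresses questions in \cite[\S\S 1.3, 1.4]{kuznetsov}. We do not classify the tuples that fail to be transversal.

Section \ref{sec:prel} recalls the equations of the pure spinors. Uniqueness is proved in Section \ref{sec:unique}. Existence is proved for $k=5$ in Section \ref{sec:five} and for all $k$ in Section \ref{sec:all}, which also has versions for local rings and for other fields. Sections \ref{sec:inv} and \ref{sec:stab} contain the applications.

\section{Preliminaries on pure spinors}\label{sec:prel}

Let $V=\C^{10}$ carry a nondegenerate symmetric form $(\,,)$ and put $q(v)=(v,v)$. Clifford multiplication by $v\in V$ interchanges the half spin modules $\Delta_+$, $\Delta_-$ and has square $q(v)$. The two modules are dual, and $\langle s,v\cdot t\rangle$ is symmetric in $s,t\in\Delta_+$. Define $\gamma(s,t)\in V$ by
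$$(\gamma(s,t),v)=\langle s,v\cdot t\rangle \text{ for all } v\in V,$$
and write $\gamma(s)=\gamma(s,s)$. If $\gamma(s,t)=0$ for all $t$, then $V\cdot s=0$ and so $s=0$. The classical identity
\begin{equation}\label{eq:fierz}
\gamma(s)\cdot s=0
\end{equation}
holds because $\Delta_-$ does not occur in $S^3\Delta_+$. Pairing it with spinors and polarizing it, we get
\begin{equation}\label{eq:pol}
q(\gamma(s))=0,\qquad (\gamma(s),\gamma(s,t))=0,\qquad 2\gamma(s,t)\cdot s=-\gamma(s)\cdot t.
\end{equation}

Let $P=\C[\Delta_+]$. The coordinates of $\gamma$ generate the prime ideal $\p\subset P$ of the cone $\widehat X$ of pure spinors. The spinor tenfold $X\subset\PP(\Delta_+)$ is arithmetically Gorenstein of degree 12, with Betti numbers as in \eqref{eq:betti} (see \cite[\S 6]{rs}, \cite[\S 5.1]{bothmer}). By \eqref{eq:pol} each $t\in\Delta_+$ gives a linear syzygy. Together with self-duality this shows that the minimal resolution of $P/\p$ is
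\begin{multline}\label{eq:res}
0\to P(-8)\to V\otimes P(-6)\to\Delta_-\otimes P(-5)\\
\to\Delta_+\otimes P(-3)\xrightarrow{d_2}V\otimes P(-2)\xrightarrow{d_1}P,
\end{multline}
where at the point $s$ we have $d_1(v)=(v,\gamma(s))$ and $d_2(t)=\gamma(s,t)$.

\subsection{Tuples and their ideals}\label{sec:ideals}

Put $U=\C^k$, so that $R=\C[U]$ and $I_a$ is generated by the coordinates of $\gamma(a(x))$. A resolution of a perfect ideal stays exact under a base change that preserves the grade (\cite[Theorem 3.5]{bv}). So for transversal $a$ the pullback $E^a_\bullet$ of \eqref{eq:res} is a minimal resolution of $R/I_a$. In particular the ten quadrics stay linearly independent, that is, the vectors $\gamma(a(x))$ span $V$. This proves that (a) implies (b).

Assume (b). Since
\begin{equation}\label{eq:hilb}
1-10t^2+16t^3-16t^5+10t^6-t^8=(1-t)^5(1+5t+5t^2+t^3),
\end{equation}
the ring $R/I$ has codimension five and degree 12. Hence it is Gorenstein and (c) holds.

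Assume (c). By self-duality the resolution is pure, with shifts $0,2,3,d-3,d-2,d$ for some $d\geq 7$. An Artinian reduction has socle degree $d-5$ and is a quotient of a complete intersection of five quadrics. It is a proper quotient, because a complete intersection of quadrics has no linear syzygies. Hence $d-5\leq 4$. By the Herzog--K\"uhl formula (\cite{hk}) the number of generators of $I$ is
$$\frac{3d(d-3)}{(d-4)(d-5)},$$
which is not an integer for $d=9$. For $d=7$ the Artinian reduction has Hilbert function $(1,5,1)$, so the degree is 7. Therefore $d=8$, and the formulas of \cite{hk} give \eqref{eq:betti}. So (b) and (c) are equivalent.

\section{Determining a tuple from its ideal}\label{sec:unique}

\begin{proposition}\label{prop:unique}
Let $a,a'$ be transversal $k$-tuples with $I_a=I_{a'}$. Then there is a unique $g\in\Gamma$ with $a'=ga$.
\end{proposition}

We first recall a general construction. Let $(E_\bullet,d)$ be a minimal graded resolution of $R/I$ and let $f\in I$ be homogeneous. There are homogeneous maps $\sigma:E_i\to E_{i+1}$ with $d\sigma+\sigma d=f$. Since $E_\bullet$ is a resolution, two choices differ by a map of the form $d\tau-\tau d$, and this vanishes modulo the variables. So $f$ defines a map
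$$\mu_f:\Tor_2^R(R/I,\C)\to\Tor_3^R(R/I,\C),$$
which is linear in $f$ and is respected by isomorphisms of resolutions.

\begin{proof}
For the resolution \eqref{eq:res} this construction gives a $\Spin(10,\C)$-equivariant map $V\otimes\Delta_+\to\Delta_-$, hence a multiple of Clifford multiplication. The multiple is not zero. Indeed, for a nonzero quadric $f\in\p$ the map $\sigma:E_2\to E_3$ has constant entries. If it vanished, then multiplication by $f$ on the module $E_2$ of rank 16 would factor through the module $E_1$ of rank 10. The homotopies pull back to $E^a_\bullet$ and $E^{a'}_\bullet$, so for both of them $\mu$ is the same nonzero multiple of Clifford multiplication.

Choose a graded isomorphism $E^a_\bullet\to E^{a'}_\bullet$ that is the identity on $R$. Each term is generated in one degree, so its next three components are constant maps $g_1\in\GL(V)$, $g_2\in\GL(\Delta_+)$, $g_3\in\GL(\Delta_-)$. Compatibility with $\mu$ and with $d_2$ means that
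\begin{equation}\label{eq:g}
g_3(v\cdot t)=g_1v\cdot g_2t,\qquad g_1\gamma(a(x),t)=\gamma(a'(x),g_2t).
\end{equation}
The map $v:\Delta_+\to\Delta_-$ is singular exactly when $q(v)=0$. So the first equation gives $g_1=\lambda h$ with $\lambda\in\C^*$ and $h\in \mathrm{O}(V)$. For $q(v)\neq 0$ the inverse of this map is $v/q(v)$. It follows that
$$g_2\,(vw)\,g_2^{-1}=(hv)(hw) \text{ on } \Delta_+, \text{ for all } v,w\in V.$$
The product $e_1\cdots e_{10}$ of an orthonormal basis acts on $\Delta_+$ by a nonzero scalar, and $(he_1)\cdots(he_{10})=\det(h)\,e_1\cdots e_{10}$. Hence $\det(h)=1$ and $h$ lifts to $\tilde h\in\Spin(10,\C)$. Now $\tilde h^{-1}g_2$ commutes with the even Clifford algebra, so $g_2=\nu\tilde h$ with $\nu\in\C^*$. The second equation in \eqref{eq:g} becomes
$$\lambda\gamma(\tilde ha(x),\tilde ht)=\nu\gamma(a'(x),\tilde ht)\text{ for all } t.$$
Therefore $a'=(\lambda/\nu)\tilde ha$.

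Finally suppose that $g=c\tilde h\in\Gamma$ fixes $a$. Then $c^2h$ fixes the vectors $\gamma(a(x))$, which span $V$. So $h=\pm1$ and $\tilde h$ is central. Thus $g$ is a scalar, and $g=1$.
\end{proof}

In particular the stabilizer of $a$ in $\Gamma\times\GL(U)$ projects isomorphically onto the stabilizer of $I_a$ in $\GL(U)$.

\section{The five-tuples}\label{sec:five}

In this section $k=5$. The ring $R$ acts on the symmetric algebra of $U$ by differentiation. By Macaulay duality the Artinian Gorenstein ideals of socle degree 3 are the annihilators $F^\perp$ of the cubics $F\in\PP(S^3U)=\PP^{34}$ (cf. \cite[Lemma 1.2]{rs}). Let $T$ be the set of transversal five-tuples, that is, of the $a$ with $a(x)\notin\widehat X$ for all $x\neq0$. For $a\in T$ we have $I_a=F_a^\perp$ for a unique cubic $F_a$. It is the annihilator of the hyperplane $(I_a)_3\subset R_3$, so $a\mapsto F_a$ is a morphism.

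Let $\Sigma\subset\PP^{34}$ be the closure of the set of sums of seven cubes. It is classical that $\Sigma$ is a hypersurface. Ottaviani (\cite[Theorem 1.1]{ottaviani}) showed that its equation is an $\SL(5,\C)$-invariant $J_{15}$ of degree 15, whose cube is, up to a constant, the determinant of an explicit matrix of size 45.

\begin{theorem}\label{thm:five}
The map $a\mapsto F_a$ induces a $\GL(5,\C)$-equivariant isomorphism $T/\Gamma\cong\PP^{34}\setminus\Sigma$. Moreover, $R/F^\perp$ has the resolution \eqref{eq:betti} if and only if $F\notin\Sigma$.
\end{theorem}

\begin{proof}
We divide the argument into three steps.

{\bf The quotient is affine and has only constant units.} The complement of $T$ in $\Hom(U,\Delta_+)$ is the projection of
$$\{([x],a)\in\PP(U)\times\Hom(U,\Delta_+)\mid a(x)\in\widehat X\},$$
which is irreducible of dimension $4+11+64=79$. A general $\PP^4$ through a point of $X$ meets $X$ only in that point, because the projection of $X$ from the point has codimension at least four in $\PP^{14}$. So the complement of $T$ is an irreducible hypersurface. Let $\delta$ be its equation. Then $T$ is affine, and its units are the functions $c\delta^n$.

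By Proposition \ref{prop:unique} the reductive group $\Gamma$ acts on $T$ with trivial stabilizers. Hence all orbits are closed, and they are the points of the irreducible affine variety $T/\Gamma=\operatorname{Spec}\C[T]^\Gamma$. It has dimension $80-46=34$. As $\Gamma$ contains the scalars and $\delta$ is homogeneous of positive degree, the units of $T/\Gamma$ are constant.

{\bf The image is the complement of an irreducible hypersurface.} By Proposition \ref{prop:unique} the morphism $T/\Gamma\to\PP^{34}$ is injective. So it is birational, and by Zariski's main theorem it is an open immersion. The complement $H$ of its image has pure codimension one, since the image is affine. If $f,g$ were equations of two different components of $H$, then $f^{\deg g}/g^{\deg f}$ would be a nonconstant unit. So $H$ is irreducible.

{\bf This hypersurface is $\Sigma$.} Here we use an observation from \cite[1.4]{rs}. For any cubic $F$ let $\kappa(F)$ be the kernel of the Koszul differential
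$$\textstyle\bigwedge^2U^*\otimes(F^\perp)_2\to U^*\otimes R_3.$$
The condition $\kappa(F)\neq0$ is closed in $\PP^{34}$. If $F^\perp$ contains no linear form, then $\kappa(F)=\Tor_3^R(R/F^\perp,\C)_4$. So $\kappa(F)=0$ whenever $R/F^\perp$ has the resolution \eqref{eq:betti}.

Now let $F$ be a sum of seven general cubes. The seven corresponding points of $\PP(U)$ lie on a rational normal quartic, whose ideal is contained in $F^\perp$. This ideal has a linear resolution with ranks $6,8,3$, so $\dim\kappa(F)\geq3$. By closedness $\kappa(F)\neq0$ for all $F\in\Sigma$. Hence no $F\in\Sigma$ gives the resolution \eqref{eq:betti}. In particular $\Sigma\subset H$, and so $\Sigma=H$. Both statements follow.
\end{proof}

\section{The tuples of arbitrary length}\label{sec:all}

We pass from five variables to any number of them by solving the equation $\gamma(s)=0$ order by order. The next lemma shows that there are no obstructions. The use of maximal Cohen--Macaulay modules to control deformations of specializations goes back to Herzog (\cite{herzog}).

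\begin{lemma}\label{lem:exact}
Let $a\in T$ and $A=\C[x_1,\ldots,x_5]/I_a$. Then the following sequence is exact:
$$\Delta_+\otimes A\xrightarrow{\ t\mapsto\gamma(a,t)\ }V\otimes A\xrightarrow{\ v\mapsto v\cdot a\ }\Delta_-\otimes A.$$
\end{lemma}

\begin{proof}
It is a complex by \eqref{eq:pol}. Put $B=P/\p$. Let $\cU\subset V\otimes\mathcal{O}_X$ be the tautological bundle of rank five, with fibre $\{v\mid v\cdot s=0\}$ at $[s]$. The quotient is $\cU^*$, and both are irreducible homogeneous bundles. Set $M=\bigoplus_nH^0(X,\cU^*(n))$.

We apply Bott's theorem. Adding half the sum of the positive roots to the weight of $\cU^*(n)$ gives
$$(5,3,2,1,0)+\tfrac n2(1,1,1,1,1).$$
Its products with the roots $\varepsilon_i+\varepsilon_j$ take exactly the values $n+1,\ldots,n+8$. So $\cU^*(n)$ has cohomology only in degree 0 for $n\geq0$, none for $-8\leq n\leq-1$, and only in degree 10 for $n\leq-9$.

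Next, the sequence
$$\Delta_+\otimes B(-1)\xrightarrow{d_2}V\otimes B\to M\to0$$
is exact. Indeed, for $n\geq0$ the module $M_n$ is irreducible under $\Spin(10,\C)$, so the nonzero map $V\otimes B_n\to M_n$ is onto. For $n=0$ it is also injective. For $n\geq1$ its kernel $H^0(X,\cU(n))$ is irreducible, and by \eqref{eq:pol} it contains the nonzero image of $d_2$.

So $M$ is finitely generated, and by the vanishing above it is a maximal Cohen--Macaulay $B$-module. Its multiplicity is $5\cdot12=60$. The ring $A$ is the quotient of $B$ by a linear system of parameters, so $M\otimes_BA$ has length 60. This module is the cokernel of the first map in the lemma, whose image therefore has length $120-60=60$. The second map is the transpose of the first, so its kernel is $\Hom_A(M\otimes_BA,A)$. As $A$ is Gorenstein, this also has length 60.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $Q=\C[[x_1,\ldots,x_5,y_1,\ldots,y_m]]$ and $\y=(y_1,\ldots,y_m)$. Let $J\subset Q$ be an ideal such that $y_1,\ldots,y_m$ is a regular sequence on $D=Q/J$, and such that $J+\y=I_aQ+\y$ for some $a\in T$. Then there is $s\in\Delta_+\otimes Q$, congruent to $a$ modulo $\y$, such that the coordinates of $\gamma(s)$ generate $J$.
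\end{proposition}

\begin{proof}
We construct $s_n\equiv a \bmod \y$ with $\gamma(s_n)\in V\otimes(J+\y^n)$, starting from $s_1=a$. Given $s_n$, let $e$ be the class of $\gamma(s_n)$ in $V\otimes\y^nD/\y^{n+1}D$. By \eqref{eq:fierz} we have $e\cdot a=0$. The module $\y^nD/\y^{n+1}D$ is free over $A=D/\y D$, because the sequence is regular. So by Lemma \ref{lem:exact} there is $t\in\Delta_+\otimes\y^n$ such that $e$ is the class of $2\gamma(a,t)$. Put $s_{n+1}=s_n-t$. Then
$$\gamma(s_{n+1})=\gamma(s_n)-2\gamma(s_n,t)+\gamma(t)\in V\otimes(J+\y^{n+1}).$$
Let $s$ be the limit of the $s_n$. The ideal $J'$ generated by the coordinates of $\gamma(s)$ lies in $\bigcap_n(J+\y^n)=J$, and $J'+\y=J+\y$. By regularity $J\cap\y=\y J$. Hence $J=J'+\y J$, and Nakayama's lemma gives $J=J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:ideals} and Proposition \ref{prop:unique} it remains to show that (b) implies (a). Choose linear coordinates $x_1,\ldots,x_5,y_1,\ldots,y_{k-5}$ such that the $y_i$ form a regular sequence on $R/I$. The quotient by the $y_i$ again has the Betti numbers \eqref{eq:betti}. By Theorem \ref{thm:five} its ideal is $I_{a_0}$ for some $a_0\in T$. Apply Proposition \ref{prop:lift} to $J=IQ$. The resulting $s$ has no constant term; let $a$ be its linear part. Then $\gamma(a)$ is the quadratic part of $\gamma(s)$, so its coordinates lie in $I_2$. They are linearly independent, because they are so modulo $\y$. Hence they span $I_2$, and $I=I_a$.
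\end{proof}

So let $Z\subset\PP^{k-1}$ be any subscheme whose ideal satisfies (c). Unless its equations can be written in fewer variables, $a$ is injective and $Z$ is a linear section of $X$. For $k\leq16$ every such $Z$ is smoothable, since the transversal tuples parametrize an irreducible flat family with smooth general member.

\subsection{Local rings}

\begin{theorem}\label{thm:local}
Let $J\subset Q=\C[[x_1,\ldots,x_k]]$ be a Gorenstein ideal of height five with Betti numbers $1,10,16,16,10,1$. Then $Q/J$ has multiplicity at least $12$. If equality holds, then $J$ is generated by the coordinates of $\gamma(s)$ for some $s\in\Delta_+\otimes Q$.
\end{theorem}

\begin{proof}
Factor out $k-5$ general linear forms. We get $A=\C[[x_1,\ldots,x_5]]/\bar J$ with the same Betti numbers, whose length is the multiplicity of $Q/J$. If $\bar J$ contained an element of order one, it would be generated by that element and a Gorenstein ideal in four variables with Betti numbers $1,9,16,9,1$. It would then have $9+16=25$ syzygies. So the Hilbert function of $A$ starts with $1,5,h_2$, where $h_2\geq15-10=5$. Its last nonzero value is 1. Hence the length is at least 12, with equality only for $(1,5,5,1)$.

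By a theorem of Elias and Rossi (\cite{er}), an Artinian Gorenstein local $\C$-algebra with Hilbert function $(1,n,n,1)$ is isomorphic to its associated graded algebra. So after a change of the coordinates $x_1,\ldots,x_5$ the ideal $\bar J$ is homogeneous. By \eqref{eq:hilb} it contains ten quadrics with at least sixteen linear syzygies. These account for all its generators and syzygies, and self-duality gives \eqref{eq:betti}. Now apply Theorem \ref{thm:five} and Proposition \ref{prop:lift}.
\end{proof}

We do not know whether the condition on the multiplicity can be dropped.

\subsection{Other fields}

The proof of Theorem \ref{thm:main} is valid over every algebraically closed field of characteristic 0. Let $K$ be any field of characteristic 0, and $\OO$ an octonion algebra over $K$ with norm $N$. Over $\overline K$ the map $\gamma$ can be identified with
$$\OO^2\to K\oplus K\oplus\OO,\qquad(\xi,\eta)\mapsto(N(\xi),N(\eta),\xi\bar\eta),$$
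where the target has the quadratic form $\alpha\beta-N(z)$ (see \cite{bh}).

\begin{corollary}
Let $I\subset K[x_1,\ldots,x_k]$ satisfy condition {\rm(b)}. There are an octonion algebra $\OO$ over $K$, unique up to isomorphism, and $\OO$-valued linear forms $\xi,\eta$ such that $I$ is generated by $N(\xi)$, $N(\eta)$ and the coordinates of $\xi\bar\eta$.
\end{corollary}

\begin{proof}
Use the split octonions to define $\Delta_+$, $V$ and $G_2\subset\Gamma$ over $K$. By Theorem \ref{thm:main} the tuples $a$ with $I_a=I\otimes\overline K$ form a $\Gamma$-torsor. The ideal $I$ comes from $\OO$ exactly when the class of this torsor is the image of the class of $\OO$ under $H^1(K,G_2)\to H^1(K,\Gamma)$. So we must show that this map is bijective.

By Hilbert's Theorem 90, $H^1(K,\Gamma)$ injects into $H^1(K,\mathrm{PSO}(10))$. The latter set classifies algebras of degree 10 with an orthogonal involution of trivial discriminant and a numbering of the two components of the Clifford algebra (\cite[\S 29.F]{kmrt}). The group $\Gamma$ acts linearly on $\Delta_+$, and on $V$ by similitudes. So a class coming from $\Gamma$ is given by a ten dimensional quadratic form with trivial discriminant and Clifford invariant. The similarity class of the form determines it, because a reflection changes the numbering. By Pfister's theorem (\cite[XII.2.8]{lam}) such a form is isotropic. Hence it is similar to $\alpha\beta-N(z)$ for an octonion norm $N$. This norm is unique up to isometry, and it determines $\OO$.
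\end{proof}

For forms of smooth Mukai varieties of genus 7 we refer to \cite{iktt}.

\section{Invariants and linear sections}\label{sec:inv}

To a tuple $a$ we attach the polynomial
$$\rho_a(x,y)=\big(\gamma(a(x)),\gamma(a(y))\big),\qquad x,y\in U.$$
Its coefficients are invariants of $\Spin(10,\C)$ of degree four. Polarizing $q(\gamma(s))=0$ and comparing with \cite[\S 3]{liumanivel}, we see that $\rho_a=0$ is the pullback to $\mathrm{Gr}(2,U)$ of Kuznetsov's spinor quadratic line complex.

\begin{corollary}\label{cor:quartic}
Two transversal $k$-tuples $a,a'$ are conjugate under $\Spin(10,\C)$ if and only if $\rho_a=\rho_{a'}$. They are conjugate under $\Gamma$ if and only if $\rho_a$ and $\rho_{a'}$ are proportional.
\end{corollary}

\begin{proof}
The vectors $\gamma(a(y))$ span $V$, so the quadrics $\rho_a(\cdot,y)$ span $(I_a)_2$. If $\rho_a$ and $\rho_{a'}$ are proportional, then Proposition \ref{prop:unique} gives $a'=c\tilde ha$ with $\tilde h\in\Spin(10,\C)$. Then $\rho_{a'}=c^4\rho_a$. The centre of $\Spin(10,\C)$ acts on $\Delta_+$ by all fourth roots of unity, and both statements follow.
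\end{proof}

For $k=5$ this also links the line complex directly to the cubic. As a bilinear form on $S^2U$, the polynomial $\rho_a$ has rank 10. Its kernel is the annihilator of $(I_a)_2$, which is the span of the partial derivatives of $F_a$.

Let $X^\vee\subset\PP(\Delta_-)$ be the other spinor tenfold. For an injective five-tuple $a$ put $Y_a=X^\vee\cap\PP(a(U)^\perp)$. This is a smooth fivefold if and only if $a\in T$ (\cite[\S 1.2]{kuznetsov}).

\begin{corollary}\label{cor:fivefolds}
The assignment $Y_a\mapsto F_a$ is a bijection from the isomorphism classes of smooth codimension five linear sections of the spinor tenfold to the projective equivalence classes of cubic threefolds with $J_{15}\neq0$. The group $\Aut(Y_a)$ is isomorphic to the stabilizer of $F_a$ in $\PGL(5,\C)$.
\end{corollary}

\begin{proof}
The variety $Y_a$ is linearly normal, and by the Lefschetz theorem its Picard group is generated by the hyperplane class. So every isomorphism $Y_a\to Y_{a'}$ is linear. The ideal of $Y_a$ is that of a transversal 11-tuple in $\Delta_-$. By Proposition \ref{prop:unique}, applied to $\Delta_-$, these isomorphisms correspond to the elements of $\Gamma/\C^*$ mapping $a(U)$ to $a'(U)$; for automorphisms this is \cite[Proposition 4]{dm}. By Theorem \ref{thm:five} and the freeness of the action of $\Gamma$, they correspond in turn to the elements of $\PGL(5,\C)$ mapping $F_a$ to $F_{a'}$, and every cubic with $J_{15}\ne0$ occurs.
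\end{proof}

\section{The five-tuples with infinite stabilizer}\label{sec:stab}

Let $u_0,\ldots,u_4$ be a basis of $U$ and set
$$F_{A,B}=Au_2^3+u_0u_3^2+u_1^2u_4-u_0u_2u_4+Bu_1u_2u_3.$$
We recall the following facts from Allcock's work (\cite{allcock}, see also \cite{cghl}). The closed orbits with infinite stabilizer in the semistable locus of $\PP^{34}$ are those of $u_0u_1u_2+u_3^3+u_4^3$ and of the $F_{A,B}$ with $(A,B)\neq(0,0)$. The latter orbits are parametrized by $A/B^2\in\PP^1$. For $4A=B^2$ we get the chordal cubic, which is the cubic invariant of binary quartics and has stabilizer $\PGL(2,\C)$. The other $F_{A,B}$ have a stabilizer with identity component $\C^*$.

\begin{theorem}
Table \ref{tab:stab} lists the orbits of $\Spin(10,\C)\times\GL(5,\C)$ on $T$ with infinite stabilizer, each exactly once. Equivalently, it lists the smooth codimension five sections of the spinor tenfold with infinite automorphism group.
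\end{theorem}

\begin{table}[htb]
\caption{Transversal five-tuples with infinite stabilizer. The columns give the cubic $F_a$, the identity component of $\Aut(Y_a)$, the dimension of the orbit of $a$, and whether that orbit is closed in $T$.}\label{tab:stab}
\begin{tabular}{|l|c|c|c|}
\hline
$F_a$ & $\Aut(Y_a)^\circ$ & $\dim$ & closed\\
\hline
$F_{t,1}$, $t\in\C\setminus\{1/4,\,-1/24\}$ & $\C^*$ & 69 & yes\\
$F_{1/4,1}+u_0^3$ & $(\C,+)$ & 69 & no\\
$F_{1/4,1}$ & $\PGL(2,\C)$ & 67 & yes\\
\hline
\end{tabular}
\end{table}

\begin{proof}
By Theorem \ref{thm:five} we may work with the action of $\PGL(5,\C)$ on $\Omega=\PP^{34}\setminus\Sigma$. This is the locus where an invariant is nonzero, so its closed orbits are closed in the semistable locus. We write $S^n$ for the module of binary forms of degree $n$.

{\bf The chordal cubic lies in $\Omega$.} Under a principal $\SL(2,\C)$ in $\Spin(9,\C)$ we have $\Delta_+=S^{10}\oplus S^4$. If $\PP(S^4)$ met $X$, then the highest weight vector $u$ of $S^4$ would be pure. Now $u$ is a combination of the two vectors whose $\Spin(9,\C)$-weights are $\frac12(1,-1,1,1)$ and $\frac12(1,1,-1,-1)$. The principal nilpotent element kills neither of them, so both coefficients are nonzero. Their weights for $\Spin(10,\C)$ differ in four signs, so the line joining them is not contained in $X$. As $X$ is cut out by quadrics, that line meets $X$ in these two points only. So $u$ is not pure, and $S^4\subset\Delta_+$ is a transversal five-tuple. Its cubic is $\SL(2,\C)$-invariant, hence chordal.

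{\bf The closed orbits.} The cubic $u_0u_1u_2+u_3^3+u_4^3$ is a sum of six cubes, so it lies in $\Sigma$. Every monomial of $J_{15}$ has weight $(9,9,9,9,9)$. Consider one that involves only the five coefficients occurring in $F_{A,B}$. In the order displayed above, its exponents must be $j-3,j,j,9-j,9-2j$, where $j=3$ or $4$. So $J_{15}(F_{A,B})$ is a linear combination of $B^3$ and $AB$. It is not identically zero, by the previous step.

The cubes $(u_0+zu_1+\cdots+z^4u_4)^3$ form a rational normal curve of degree 12. Its seventh secant variety fills its span, so the span lies in $\Sigma$. It contains the coefficient of $z^6$, which is
$$u_2^3+3u_0u_3^2+3u_1^2u_4+6u_0u_2u_4+6u_1u_2u_3.$$
Multiplying $u_0,u_2,u_4$ by $\frac13,-\frac32,\frac13$ turns this cubic into $F_{-27/8,-9}$. Therefore $J_{15}(F_{A,B})$ is a nonzero multiple of $B(B^2+24A)$. This gives the first and third rows.

{\bf The other orbits.} An orbit with infinite stabilizer has a closed orbit with infinite stabilizer $H$ in its closure. By Luna's slice theorem (\cite{luna}), the orbits with this closed orbit in their closure correspond, with the same stabilizers, to the $H$-orbits in the null cone of the slice representation. If $H^\circ=\C^*$, then every nonzero vector in the null cone has finite stabilizer. For the chordal cubic we have
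$$S^3(S^4)=S^{12}\oplus S^8\oplus S^6\oplus S^4\oplus S^0,\qquad \mathfrak{sl}_5/\mathfrak{sl}_2=S^8\oplus S^6\oplus S^4,$$
so the slice is $S^{12}$. A nonzero null form is not fixed by a torus. If its stabilizer is infinite, it is therefore a highest weight vector. So there is exactly one more orbit, and the identity component of its stabilizer is $(\C,+)$.

The cubics $F_{1/4,1}+cu_0^3$ with $c\neq0$ are conjugate under a maximal torus of $H$, are fixed by a unipotent subgroup, and tend to $F_{1/4,1}$. They are not chordal, because $u_0^3\in S^{12}$ is not tangent to the chordal orbit. Hence they represent the remaining orbit.
\end{proof}

\end{document}
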